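\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\mb}{\bar{\boldsymbol{m}}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Om}{\Omega_\eps}
\newcommand{\Ael}{A_{\mathrm{el}}}
\newcommand{\Aeff}{A_{\mathrm{eff}}}
\newcommand{\Seff}{S_{\mathrm{eff}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
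\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spin-transfer torque from the $s$--$d$ model]{The spin-transfer torque from the $s$--$d$ model\\ in the limit of long waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $s$--$d$ model of a ferromagnetic metal, in which the von Neumann equation for the conduction electrons is coupled to the Landau--Lifshitz--Gilbert (LLG) equation for the localized spins. The electrons form a drifting three-dimensional Fermi sea at positive temperature, both spin bands are occupied, and all material parameters are fixed. We assume that the exchange stiffness of the localized spins exceeds a threshold. We prove that, in the limit of long waves, weak solutions with bounded excess free energy converge along subsequences, for all times, to weak solutions of LLG with the adiabatic spin-transfer torque. The torque, the renormalized spin and the electronic stiffness are given by explicit formulas. For well-prepared data, the whole family converges in the energy norm as long as the limit equation has a smooth solution.

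\smallskip
\noindent 2020 \emph{Mathematics Subject Classification.} 35Q60, 35Q40, 35B25, 81Q20, 82D40.
\end{abstract}

\maketitle

\section{Introduction and Physical Motivations}

An electric current can move the domain walls of a ferromagnetic metal. This effect underlies racetrack memories and related devices, and its explanation goes back to \textsc{Berger} \cite{Berger}. An electron that crosses a wide wall keeps its spin aligned with the local magnetization. Its spin therefore turns, and the localized moments absorb the opposite angular momentum. In micromagnetics, this mechanism is represented by a transport term in the Landau--Lifshitz--Gilbert (LLG) equation, the \emph{adiabatic spin-transfer torque} of \textsc{Bazaliy}, \textsc{Jones}, and \textsc{Zhang} \cite{BJZ} and \textsc{Zhang} and \textsc{Li} \cite{ZL}.

The usual microscopic starting point is the $s$--$d$ model, which treats the conduction electrons quantum mechanically and the localized spins classically. In the physics literature, the torque is obtained by expanding the response of the electrons in the gradients of a smooth magnetization; see the review \cite{TKS}. Such an expansion does not show that solutions of the coupled system approach solutions of the effective equation. A metal has no spectral gap, and the magnetization may become singular. The purpose of this paper is to prove the convergence.

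\subsection{The $s$--$d$ system}
Let $\m$, with values in $\Sp$, be the direction of the localized spins. Let $\gamma$, with $0\le\gamma\le1$, be the one-body density matrix of the electrons, and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. In microscopic units, the model reads
\[
i\partial_t\gamma=[-\tfrac12\Delta-J\m\cdot\sigma,\gamma],\qquad
S\partial_t\m=\m\times(A\Delta\m+J\s-\alpha\partial_t\m),\qquad \s(x)=\tr\sigma\gamma(x,x).
\]
Here $J$ is the $s$--$d$ coupling, $S$ the density of localized spin, $A$ its exchange stiffness, and $\alpha$ the Gilbert damping. We keep these four constants fixed and consider textures of length $\eps^{-1}$ over times of order $\eps^{-2}$. In the rescaled variables we set
\[
p:=-i\eps\nabla,\qquad H_0:=\tfrac12|p|^2,\qquad H[\m]:=H_0-J\m\cdot\sigma,
\]
and the system becomes
\begin{align}
i\eps^2\partial_t\gamma&=[H[\m],\gamma],\label{vN}\\
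S\partial_t\m&=\m\times(A\Delta\m+\eps^{-2}J\s-\alpha\partial_t\m).\label{LLG}
\end{align}
The spin density and the spin current are
\[
\s(x):=\eps^3\tr\sigma\gamma(x,x),\qquad \jj_k(x):=\eps^3\operatorname{Re}\tr\sigma(p_k\gamma)(x,x).
\]
The sample is the torus $\Om:=\R^3/\ell\mathbb{Z}^3$. It is large compared with the texture: $\ell=\ell_\eps\to\infty$.

The electrons are near thermal equilibrium in a frame that moves with velocity $u\in\R^3$, that is, $\eps u$ in microscopic units. For an inverse temperature $\beta$ and a chemical potential $\mu$, put
\[
f(\lambda):=\frac1{1+e^{\beta(\lambda-\mu)}},\qquad \Phi(\lambda):=-\beta^{-1}\log(1+e^{-\beta(\lambda-\mu)}),\qquad n(y):=\int_{\R^3}f(\tfrac12|v|^2-y)\,dv .
\]
Throughout, $dv$ is Lebesgue measure divided by $(2\pi)^3$. The drifting equilibrium is $f(H^u[\m])$, where $H^u[\m]:=\frac12|p-\eps u|^2-J\m\cdot\sigma$. Its two spin bands have densities close to $n(J)$ and $n(-J)$.

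\subsection{Contributions of the present work: the limit of long waves}
We show that \eqref{vN}--\eqref{LLG} reduces, as $\eps\to0$, to
\begin{equation}\label{limit}
\Big(S+\frac\varrho2\Big)\partial_t\m+\frac\varrho2\,(u\cdot\nabla)\m=\m\times\big((A+\Ael)\Delta\m-\alpha\partial_t\m\big)\quad\text{in }\R_+\times\R^3,
\end{equation}
where
\begin{equation}\label{coeff}
\varrho:=n(J)-n(-J),\qquad \Ael:=\frac14\Big(n(J)+n(-J)-\frac1J\int_{-J}^Jn(y)\,dy\Big).
\end{equation}
The second term in \eqref{limit} is the spin-transfer torque, with $\varrho u$ the difference of the particle currents in the two bands. The function $n$ is a positive multiple of $\int(\lambda+y)_+^{3/2}|f'(\lambda)|\,d\lambda$ and hence strictly convex, so $\Ael>0$. We write $\Seff:=S+\varrho/2$ and $\Aeff:=A+\Ael$.

Conservation of the total spin turns the singular term in \eqref{LLG} into derivatives of $\s$ and $\eps^{-1}\jj$. Thus the spin current has to be identified to order $\eps$. The free energy only tells us that the excitations of the Fermi sea are of order $\eps$, so they could contribute to the limit. The main step is to prove that they do not. We show that their limit solves the stationary free transport equation in each band, and this equation has no nonzero square-integrable solution. No smoothness of $\m$ beyond $H^1$ is used.

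\subsection{State of the art}
Global weak solutions of LLG, and their nonuniqueness, are due to \cite{AS}. Weak and classical solutions in the presence of spin-transfer torques are studied in \cite{MP}, where the torque is part of the model. The same holds for the coupling to the Vlasov--Maxwell system in \cite{DM}.

The closest rigorous work is that of \textsc{Chai}, \textsc{Garc\'{\i}a-Cervera}, and \textsc{Yang} \cite{CGY}. They construct weak solutions of a Schr\"odinger--Poisson--LLG system and pass to a Vlasov--Poisson--LLG system in the semiclassical limit. A stochastic version of the existence result is in \cite{WW}. In \cite{CGY} the exchange splitting is proportional to the semiclassical parameter, and the electron spin remains an independent unknown. As observed in \cite{DM}, the resulting coupling is not the adiabatic torque. Here the splitting stays comparable to the Fermi energy, and the electrons are eliminated altogether. Unlike \cite{CGY}, we do not include a Poisson potential. Space-adiabatic perturbation theory \cite{PST} decouples the bands of a given smooth symbol, and it does not apply to the self-consistent rough field in \eqref{vN}. To our knowledge, the torque in \eqref{limit} has not previously been derived rigorously from quantum dynamics.

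Several known ideas enter the proof. The stiffness is computed on spirals, following \textsc{Herring} \cite{Herring}. Relative entropy is used to control perturbations of a Fermi sea in \cite{LS}, and to control square roots of densities in hydrodynamic limits in \cite{GSR}. Velocity averaging is due to \cite{GLPS}; see \cite{GM} for semiclassical versions. Its use with square-integrable forces, and the idea of renormalizing a transport equation, come from \textsc{DiPerna} and \textsc{Lions} \cite{DL1,DL2}. Weak-strong uniqueness for LLG was proved in \cite{DS,DIP}. We adapt the version in \cite[Section~4]{DJPS}, which allows lower-order fields that satisfy a Lipschitz bound around the smooth solution.

\subsection{Outline}
Section~\ref{sec:main} contains the two main theorems. Section~\ref{sec:el} analyzes the electrons in a given texture. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

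\subsection{Notation}
We identify $\Om$ with $[-\ell/2,\ell/2)^3$, and functions on $\Om$ with periodic functions on $\R^3$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Om)$ for periodic functions and to $L^2(\R^3)$ otherwise. The trace on $\mathbb{C}^2$ is $\tr$. For operators on $L^2(\Om,\mathbb{C}^2)$ we set $\Tr_\eps:=\eps^3\Tr$, $\langle K,L\rangle_\eps:=\Tr_\eps K^*L$, and $\|K\|_\eps^2:=\langle K,K\rangle_\eps$. The operator norm is $\|\cdot\|_{\rm op}$. Repeated spatial indices are summed, $\langle x\rangle:=(1+|x|^2)^{1/2}$, and constants $C$ do not depend on $\eps$.

\section{Statement of main results}\label{sec:main}

The free energy of the electrons is
\[
\mathcal F_\eps(\m,\gamma):=\Tr_\eps\big[(H^u[\m]-\mu)\gamma+\beta^{-1}\big(\gamma\log\gamma+(1-\gamma)\log(1-\gamma)\big)\big].
\]
Its minimum over $\gamma$ is $\Tr_\eps\Phi(H^u[\m])$, attained at $f(H^u[\m])$. Let $g_0:=\sum_\pm\int\Phi(\frac12|v|^2\mp J)\,dv$ be the free energy density of the uniform state. We define the excess free energy, the rescaled relative entropy, and the dissipation by
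\begin{gather*}
\cE_\eps:=\frac A2\|\nabla\m\|^2+\eps^{-2}\big(\mathcal F_\eps-\ell^3g_0\big),\qquad
\cS_\eps:=\eps^{-2}\big(\mathcal F_\eps-\Tr_\eps\Phi(H^u[\m])\big)\ge0,\\
\cD[\m]:=\langle\alpha\partial_t\m-S\m\times\partial_t\m,\ \partial_t\m+(u\cdot\nabla)\m\rangle .
\end{gather*}
The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] The constants $J,S,\alpha,\beta$ are positive, $\mu\in\R$, and $u\in\R^3$. Moreover $A>A_*$, where $A_*=A_*(J,\beta,\mu)$ is the constant of Lemma~\ref{lem:eq}.
\item[(H2)] $\ell_\eps\to\infty$, $\eps\log\ell_\eps\to0$, and $\ell_\eps u\in2\pi\mathbb{Z}^3$.
\end{itemize}
The last condition can be met for any $u$ by choosing a coordinate axis parallel to $u$. We set $a:=A-A_*$ and fix a number $\Lambda\ge(\alpha^2+S^2)|u|^2/(\alpha a)$. As usual, $\m\times\Delta\m$ stands for $\partial_k(\m\times\partial_k\m)$.

\begin{definition}\label{def1}
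Let $\m^*\in H^1(\Om,\Sp)$, $0\le\gamma^*\le1$, and $\Tr(1+H_0)\gamma^*<\infty$. A pair $(\m,\gamma)$ is a global weak solution of \eqref{vN}--\eqref{LLG} if, for every $T>0$:
\begin{itemize}
\item[(i)] $\m\in L^\infty(0,T;H^1(\Om,\Sp))$, $\partial_t\m\in L^2((0,T)\times\Om)$, and $\m(0)=\m^*$;
\item[(ii)] $\gamma(t)=U(t)\gamma^*U(t)^*$, where $U$ is the unitary propagator of $\eps^{-2}H[\m(t)]$, and $\sup_{t\le T}\Tr H_0\gamma(t)<\infty$;
\item[(iii)] \eqref{LLG} holds in the sense of distributions;
\item[(iv)] for every $t\in[0,T]$,
\begin{equation}\label{en}
e^{-\Lambda t}\cE_\eps(t)+\int_0^te^{-\Lambda\tau}\big(\Lambda\cE_\eps+\cD[\m]\big)\,d\tau\le\cE_\eps(0).
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}\label{def2}
A map $\m:\R_+\times\R^3\to\Sp$ is a weak solution of \eqref{limit} with energy bound $E_0$ if $\nabla\m\in L^\infty(0,T;L^2)$ and $\partial_t\m\in L^2(0,T;L^2)$ for every $T$, if \eqref{limit} holds in the sense of distributions, and if $\cE:=\frac12\Aeff\|\nabla\m\|^2$ satisfies
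\begin{equation}\label{en0}
e^{-\Lambda t}\cE(t)+\int_0^te^{-\Lambda\tau}\big(\Lambda\cE+\cD[\m]\big)\,d\tau\le E_0\qquad\text{for every }t\ge0 .
\end{equation}
\end{definition}

\begin{remark}
Smooth solutions satisfy $\cE_\eps'=-\cD$, and hence \eqref{en} with equality. The unweighted inequality $\cE_\eps(t)+\int_0^t\cD\le\cE_\eps(0)$ implies \eqref{en}, and for $u=0$ we may take $\Lambda=0$. For $u\ne0$ the dissipation is not convex, and the weight restores lower semicontinuity. The same device appears in the theory of energy-variational solutions \cite{EL}.
\end{remark}

Our first result gives the limit for all times and without any smallness or smoothness of the data.

\begin{theorem}\label{thm1}
Assume {\rm(H1)} and {\rm(H2)}. For every $\eps$ and all data as in Definition~\ref{def1}, there exists a global weak solution of \eqref{vN}--\eqref{LLG}.

Let $(\m_\eps,\gamma_\eps)$ be any family of global weak solutions such that $\m_\eps(0)\to\m^*$ in $L^2_{\rm loc}(\R^3)$ and $E_0:=\limsup_{\eps\to0}\cE_\eps(0)<\infty$. Then every sequence $\eps\to0$ has a subsequence along which
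\[
\m_\eps\to\m\quad\text{in }C([0,T];L^2_{\rm loc}(\R^3))\text{ for every }T>0,
\]
where $\m$ is a weak solution of \eqref{limit} with $\m(0)=\m^*$ and energy bound $E_0$. Moreover, in the sense of distributions,
\begin{gather}
\s_\eps\to\varrho\,\m,\qquad \eps^{-1}\jj_{\eps,k}\to\varrho\,u_k\m-2\Ael\,\m\times\partial_k\m,\label{sj}\\
\eps^{-2}J\,\m_\eps\times\s_\eps\to\Ael\,\m\times\Delta\m-\frac\varrho2(\partial_t+u\cdot\nabla)\m.\label{torque}
\end{gather}
\end{theorem}

Weak solutions of LLG need not be unique \cite{AS}. Our second result identifies the limit and strengthens the convergence when a smooth solution exists.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, let $\mb$ be an $\Sp$-valued solution of \eqref{limit} on $[0,T]$ with $\mb(0)=\m^*$ and
\[
\mb-\e\in C([0,T];H^5(\R^3))\cap C^1([0,T];H^3(\R^3))\quad\text{for some }\e\in\Sp .
\]
Assume that $E_0=\frac12\Aeff\|\nabla\m^*\|^2$. Then the whole family $\m_\eps$ converges to $\mb$ on $[0,T]$, and
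\[
\lim_{\eps\to0}\ \sup_{t\in[0,T]}\Big(\|\nabla\m_\eps(t)-\nabla\mb(t)\|_{L^2(\Om)}+\cS_\eps(t)\Big)=0 .
\]
\end{theorem}

\begin{remark}
The condition on $E_0$ holds for the natural data. Cut off $\m^*-\e$ near the boundary of $\Om$, project back onto $\Sp$ to obtain $\m_\eps(0)$, and take $\gamma_\eps(0)=f(H^u[\m_\eps(0)])$. Then apply Lemma~\ref{lem:eq}(ii).
\end{remark}

\begin{remark}
The assumption $A>A_*$ ensures that the uniform ferromagnet is stable against textures of every wavelength. We have $A_*\le C(\beta,\mu)J$ for $J\le1$, so every $A>0$ is admissible when the fixed coupling is small enough. We do not know the optimal threshold. Zero temperature, the case $\alpha=0$, electron--electron interactions and impurities are not covered. The model has no spin relaxation, and accordingly \eqref{limit} does not contain the non-adiabatic torque of \cite{ZL}.
\end{remark}

All proofs are carried out in the moving frame. By (H2), the map $(\mathcal U_t\psi)(x):=e^{-iu\cdot x}\psi(x+tu)$ is unitary on $L^2(\Om,\mathbb C^2)$. We replace $\m(t,x)$ by $\m(t,x+tu)$ and $\gamma$ by $\mathcal U_t\gamma\,\mathcal U_t^*$, keeping the same symbols. Equation \eqref{vN} is unchanged, $H^u$ becomes $H$, and the original current $\jj_k$ is the translate of the new $\jj_k+\eps u_k\s$. With
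\[
\bpi[\m]:=\alpha(u\cdot\nabla)\m-S\,\m\times(u\cdot\nabla)\m,
\]
equations \eqref{LLG} and \eqref{limit} become
\begin{align}
S\partial_t\m&=\m\times\big(A\Delta\m+\eps^{-2}J\s-\alpha\partial_t\m+\bpi[\m]\big),\label{LLGm}\\
\Seff\,\partial_t\m&=\m\times\big(\Aeff\Delta\m-\alpha\partial_t\m+\bpi[\m]\big),\label{limitm}
\end{align}
and $\cD[\m]=\alpha\|\partial_t\m\|^2-\langle\bpi[\m],\partial_t\m\rangle$. Young's inequality and the choice of $\Lambda$ give
\begin{equation}\label{convex}
\frac{\Lambda a}2|\nabla\m|^2+\alpha|\partial_t\m|^2-\bpi[\m]\cdot\partial_t\m\ge\frac\alpha2|\partial_t\m|^2 .
\end{equation}
The left-hand side is thus a nonnegative quadratic form in $(\nabla\m,\partial_t\m)$, with coefficients that are continuous in $\m$. Its integral is lower semicontinuous when $\m$ converges in $L^2_{\rm loc}$ and its derivatives converge weakly in $L^2$.

\section{The conduction electrons in a rough texture}\label{sec:el}

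\subsection{The local equilibrium}
We begin on $\R^3$ in microscopic units. For measurable $V:\R^3\to\R^3$ with $|V|\le1$, let $H_V:=-\frac12\Delta-JV\cdot\sigma$ and
\[
\mathfrak g(V):=\tr\Phi(H_V)(0,0),\quad \mathfrak s(V):=\tr\sigma f(H_V)(0,0),\quad \mathfrak j_k(V):=\operatorname{Re}\tr\sigma\big(-i\partial_kf(H_V)\big)(0,0).
\]

\begin{lemma}\label{lem:ker}
The kernels of $\Phi(H_V)$, $f(H_V)$ and $\partial_kf(H_V)$ are continuous. They are $O(\langle x-y\rangle^{-N})$ for every $N$, uniformly in $V$. Each $\mathfrak q\in\{\mathfrak g,\mathfrak s,\mathfrak j_k\}$ is smooth along segments. There is a radial weight $w\ge0$, with $\int\langle y\rangle^Nw\,dy<\infty$ for all $N$, such that
\begin{equation}\label{multi}
|D^r\mathfrak q(V)[W_1,\dots,W_r]|\le\prod_{i=1}^r\|W_i\|_{L^r(w\,dy)},\qquad r=1,2,3 .
\end{equation}
For $J\le1$ one can take $w=Jw_0$, with $w_0$ independent of $J$.
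\end{lemma}

\begin{proof}
Let $\Gamma$ be the positively oriented curve at distance $\pi/(2\beta)$ from $[-\max(J,1),\infty)$. For $z\in\Gamma$ put $G:=(H_V-z)^{-1}$. Then $\|G\|_{\rm op}\le C$ and $\|\nabla G\|_{\rm op}\le C\langle z\rangle^{1/2}$. Conjugation by $e^{\kappa\cdot x}$ adds $\kappa\cdot\nabla-\frac12|\kappa|^2$ to $H_V$. A Neumann series therefore gives the Combes--Thomas bound \cite{CT}
\[
\|e^{\kappa\cdot x}Ge^{-\kappa\cdot x}\|_{\rm op}\le C\qquad\text{for }|\kappa|\le c/\langle z\rangle .
\]
Let $G_0:=(1-\frac12\Delta)^{-1}$, whose kernel is $e^{-\sqrt2|x|}/(2\pi|x|)$, and let $W:=1+z+JV\cdot\sigma$. We have
\[
G=G_0+G_0WG_0+G_0WGWG_0,\qquad \nabla G=\nabla G_0+\nabla G_0WG .
\]
Since $e^{|x|}G_0(x)$ is square integrable, these identities yield
\[
|G(x,y)|+|\nabla_xG(x,y)|\le k_z(x-y),\qquad k_z(x):=C\langle z\rangle^C|x|^{-2}e^{-c|x|/\langle z\rangle},
\]
and both kernels are continuous off the diagonal. The norms of $\langle\cdot\rangle^Nk_z$ in $L^1\cap L^{4/3}$ grow at most polynomially in $z$. By Young's inequality, for $j\ge4$ so do the $L^\infty$ norms of $\langle\cdot\rangle^Nk_z^{*j}$, where $k_z^{*j}$ is the $j$-fold convolution.

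The functions $b\in\{f,\Phi\}$ are holomorphic in $|\operatorname{Im}z|<\pi/\beta$ and decay exponentially as $\operatorname{Re}z\to+\infty$. If $b_3$ is the third primitive of $b$ that vanishes at $+\infty$, then
\[
b(H_V)=\frac{3!}{2\pi i}\int_\Gamma b_3(z)\,G^4\,dz .
\]
This proves the assertions on the kernels; continuity follows from the uniform integrability of the convolution integrals.

By the resolvent identity, the $r$-th derivative of $G^4$ in $V$ is a finite sum of products of $4+r$ resolvents, with the factors $JW_i\cdot\sigma$ inserted between them. At $(0,0)$, such a product and its $x$-gradient are bounded by
\[
CJ^r\int k_z(y_1)k_z(y_1-y_2)\cdots k_z(y_{3+r})\prod_{i=1}^r|W_i(y_{j_i})|\,dy_1\cdots dy_{3+r}.
\]
The $j$-th marginal of the measure in this integral has density $k_z^{*j}k_z^{*(4+r-j)}$. All moments of this density grow at most polynomially in $z$, again by Young's inequality. Let $w$ be a large multiple of the sum of these densities, integrated against $|b_3(z)|\,|dz|$. H\"older's inequality gives \eqref{multi}, and the factor $J^r$ gives the last assertion.
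\end{proof}

We return to the torus and set $\cG_\eps(\m):=\eps^{-2}(\Tr_\eps\Phi(H[\m])-\ell^3g_0)$, so that
\begin{equation}\label{split}
\cE_\eps=\frac A2\|\nabla\m\|^2+\cG_\eps(\m)+\cS_\eps .
\end{equation}

\begin{lemma}\label{lem:eq}
There is a constant $A_*=A_*(J,\beta,\mu)$ with the following properties.
\begin{itemize}
\item[(i)] $|\cG_\eps(\m)|\le\frac12A_*\|\nabla\m\|^2+\delta_\eps$ for all $\m\in H^1(\Om,\Sp)$, where $\delta_\eps\to0$ does not depend on $\m$.
\item[(ii)] If $\m_\eps\in H^1(\Om,\Sp)$, $\|\nabla\m_\eps\|\le C$, and $\m_\eps\to\m$ in $L^2_{\rm loc}(\R^3)$, then
\[
\Big|\cG_\eps(\m_\eps)-\frac{\Ael}2\|\nabla\m\|^2\Big|\le\frac{A_*}2\big(\|\nabla\m_\eps\|^2-\|\nabla\m\|^2\big)+o(1).
\]
\item[(iii)] Under the same assumptions, the spin density and the spin current of $f(H[\m_\eps])$ satisfy $\s^{\rm eq}_\eps\to\varrho\m$ and $\eps^{-1}\jj^{\rm eq}_{\eps,k}\to-2\Ael\,\m\times\partial_k\m$ in distributions. Their $L^1_{\rm loc}$ norms are bounded in terms of $C$.
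\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Expansion).} The kernels on the torus are the periodizations of those on $\R^3$. By Lemma~\ref{lem:ker}, the density of $\Tr_\eps\Phi(H[\m_\eps])$ at $x$ equals $\mathfrak g(\m_\eps(x+\eps\,\cdot))$ up to $O((\eps/\ell)^N)$, for every $N$. The same holds for $\s_\eps^{\rm eq}$ and $\jj_\eps^{\rm eq}$, with $\mathfrak s$ and $\mathfrak j$. These errors remain $o(1)$ after multiplication by $\eps^{-2}\ell^3$.

For a constant $\e\in\Sp$ we have $\mathfrak g(\e)=g_0$, $\mathfrak s(\e)=\varrho\e$, and $\mathfrak j_k(\e)=0$. Rotations of the values of $V$ leave $\mathfrak g$ invariant and rotate $\mathfrak s$ and $\mathfrak j_k$. Consequently $D\mathfrak g(\e)[W]=\int\kappa(y)\,\e\cdot W(y)\,dy$, with a scalar $|\kappa|\le w$ that does not depend on $\e$. Put
\[
q_\eps(x,y):=\eps^{-1}\big(\m_\eps(x+\eps y)-\m_\eps(x)\big),\qquad
\cQ_{\e}(q):=-\frac12\int\kappa|q|^2dy+\frac12D^2\mathfrak g(\e)[q,q].
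\]
The quadratic form $\cQ_{\e}$ is bounded on $L^2(w\,dy)$, and by covariance it is norm continuous in $\e$. The constraint $|\m_\eps|=1$ gives $\m_\eps(x)\cdot q_\eps=-\frac\eps2|q_\eps|^2$. Taylor's formula around the constant $\m_\eps(x)$ therefore yields
\begin{align}
\eps^{-2}\big(\mathfrak g(\m_\eps(x+\eps\,\cdot))-g_0\big)&=\cQ_{\m_\eps(x)}(q_\eps)+O\Big(\eps\int|q_\eps|^3w\,dy\Big),\label{Tg}\\
\eps^{-1}\mathfrak j_k(\m_\eps(x+\eps\,\cdot))&=D\mathfrak j_k(\m_\eps(x))[q_\eps]+O\Big(\eps\int|q_\eps|^2w\,dy\Big),\label{Tj}
\end{align}
and $\mathfrak s(\m_\eps(x+\eps\,\cdot))=\varrho\m_\eps(x)+O(\eps\int|q_\eps|w\,dy)$.

\textbf{Step 2 (The coefficients).} Let $q(y)=y_kG_k$ with $G_k\perp\e$. Reflections and permutations of the coordinates, together with rotations about $\e$, show that
\[
\cQ_{\e}(q)=\frac{c_0}2\sum_k|G_k|^2,\qquad D\mathfrak j_k(\e)[q]=c_1G_k+c_2\,\e\times G_k
\]
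for some constants $c_0,c_1,c_2$. To find them, take the spiral $V_\eta(y)=(\cos\eta y_1,\sin\eta y_1,0)$. Conjugation by $e^{i\eta y_1\sigma_3/2}$ turns $H_{V_\eta}$ into the Fourier multiplier
\[
h_\eta(v)=\tfrac12|v|^2+\tfrac18\eta^2-\tfrac12\eta v_1\sigma_3-J\sigma_1,
\]
whose eigenvalues are $\frac12|v|^2+\frac18\eta^2\mp(J^2+\frac14\eta^2v_1^2)^{1/2}$. An integration by parts shows that $\int v_1^2f(\frac12|v|^2-y)\,dv$ is a primitive of $n(y)$. Hence
\[
\mathfrak g(V_\eta)-g_0=\frac{\eta^2}8\sum_\pm\int f(\tfrac12|v|^2\mp J)\Big(1\mp\frac{v_1^2}J\Big)dv+O(\eta^4)=\frac{\Ael}2\eta^2+O(\eta^4).
\]
Next, $\mathfrak j_1(V_\eta)=\operatorname{Re}\int\tr\sigma(v_1-\frac\eta2\sigma_3)f(h_\eta)\,dv$. Its second component vanishes because $f(h_\eta)$ is a real matrix. Its third component is $-2\partial_\eta\mathfrak g(V_\eta)=-2\Ael\eta+O(\eta^3)$. Comparison with \eqref{Tg} and \eqref{Tj} gives $c_0=\Ael$, $c_1=0$, and $c_2=-2\Ael$.

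\textbf{Step 3 (Passage to the limit).} Extend $q_\eps$ by zero for $x\notin\Om$, and let $\mathcal X:=L^2(\R^6,w(y)\,dx\,dy)$ and $c_w:=\frac13\int|y|^2w\,dy$. By Jensen's inequality, $\|q_\eps\|^2_{\mathcal X}\le c_w\|\nabla\m_\eps\|^2$. Since $\eps|q_\eps|\le2$, assertion (i) follows from \eqref{Tg} with $A_*=Cc_w$.

In the setting of (ii), $q_\eps\wto q:=y_k\partial_k\m$ in $\mathcal X$, and $\|q\|_{\mathcal X}^2=c_w\|\nabla\m\|^2$. Thus $r_\eps:=q_\eps-q$ satisfies
\[
\|r_\eps\|_{\mathcal X}^2\le c_w\big(\|\nabla\m_\eps\|^2-\|\nabla\m\|^2\big)+o(1).
\]
Expand $\int\cQ_{\m_\eps}(q+r_\eps)\,dx$. The first term tends to $\frac12\Ael\|\nabla\m\|^2$ by dominated convergence and Step 2. The mixed term tends to zero because $r_\eps\wto0$. The last term is $O(\|r_\eps\|_{\mathcal X}^2)$. For the remainder in \eqref{Tg}, we use
\[
\eps|q_\eps|^3\le2\eps|q_\eps||q|^2+4|r_\eps|^2 .
\]
The integral of the first term tends to zero, since $\eps q_\eps$ is bounded and tends to zero in measure. This proves (ii), after increasing the absolute constant in $A_*=Cc_w$. Finally, (iii) follows from \eqref{Tj}, the expansion of $\mathfrak s$, and $q_\eps\wto q$.
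\end{proof}

\subsection{Symbols and velocity averages}
For the rest of this section we fix $T>0$ and a sequence of $\Sp$-valued fields such that
\begin{equation}\label{bounds}
\sup_{t\le T}\|\nabla\m_\eps(t)\|^2+\int_0^T\|\partial_t\m_\eps\|^2dt\le C,\qquad \m_\eps\to\m\ \text{ in }C([0,T];L^2_{\rm loc}).
\end{equation}
We abbreviate
\[
H:=H[\m_\eps(t)],\quad h:=\tfrac12|v|^2-J\m\cdot\sigma,\quad P_\eps^\pm:=\tfrac12(1\pm\m_\eps\cdot\sigma),\quad P^\pm:=\tfrac12(1\pm\m\cdot\sigma),\quad F:=\sqrt f .
\]
The symbol of an operator $K$ is the matrix
\[
K^\sharp(x,v):=e^{-iv\cdot x/\eps}\big(Ke^{iv\cdot(\cdot)/\eps}\big)(x),\qquad x\in\Om,\quad v\in(2\pi\eps/\ell)\mathbb Z^3 .
\]
We extend it by zero in $x$ and as a step function in $v$. At fixed $\eps$, integrals in $v$ are thus lattice sums. Parseval's identity gives $\|K\|_\eps=\|K^\sharp\|_{L^2(dx\,dv)}$. For a multiplication operator $W$ and a scalar function $b$,
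\begin{equation}\label{rules}
(WK)^\sharp=WK^\sharp,\qquad (Kb(p))^\sharp=b(v)K^\sharp,\qquad (b(p)K)^\sharp=b(v-i\eps\nabla_x)K^\sharp .
\end{equation}
We call a time-dependent family $K_\eps$ \emph{bounded} if $K_\eps^\sharp$ is bounded in $\mathcal H:=L^2((0,T)\times\R^6)$. We write $K_\eps\to k$ or $K_\eps\wto k$ for strong or weak convergence of $K_\eps^\sharp$ in $\mathcal H$. A \emph{test operator} is an operator $\varphi(t,x)b(p)$ with $\varphi$ and $b$ smooth and compactly supported, and $\varphi$ possibly matrix-valued. The limits $\varphi b$ span a dense subspace of $\mathcal H$.

\begin{lemma}\label{lem:sym}
Let $\chi=F$ or $\chi\in C_c^\infty(\R,\R)$.
\begin{itemize}
\item[(i)] $\|W\chi(H)\|_\eps+\|Wp_k\chi(H)\|_\eps\le C\|W\|$ for $W\in L^2(\Om)$. Moreover, $\chi(H)$ is $H^1$ in time with values in the Hilbert--Schmidt operators, and $\|\partial_t\chi(H)\|_\eps\le C\|\partial_t\m_\eps\|$.
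\item[(ii)] Strong and weak convergence are preserved by taking adjoints, and by multiplying on either side by $P^\pm_\eps$ or $\chi(H)$. The limit is replaced by its adjoint, or multiplied by $P^\pm$ or $\chi(h)$.
\item[(iii)] If $\psi(t,x)$ is smooth and compactly supported, then $\psi\chi(H)\to\psi\chi(h)$ and $\psi p_k\chi(H)\to\psi v_k\chi(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R:=(H_0+J+1)^{-1}$. Its kernel shows that $\|R\|_{L^2\to L^\infty}\le C\eps^{-3/2}$, and that $R$ and $p_kR$ are uniformly bounded on $L^\infty$. Write
\[
\chi(H)=R\Theta,\qquad \Theta:=(H+J+1)\chi(H)+J\m_\eps\cdot\sigma\,\chi(H).
\]
Then $\|\chi(H)\|_{L^2\to L^\infty}\le C\eps^{-3/2}$, and the same is true for any exponentially decaying function in place of $\chi$. Hence the bound holds for $\Theta$, and therefore for $p_k\chi(H)=p_kR\Theta$. This gives the first estimate, because $\|WK\|_\eps\le C\eps^{3/2}\|W\|\,\|K\|_{L^2\to L^\infty}$.

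Let $H'$ be the Hamiltonian at another time. Between eigenvectors of $H$ and $H'$ with eigenvalues $\lambda$ and $\lambda'$, the matrix element of $\chi(H)-\chi(H')$ is that of $H-H'$ times the difference quotient of $\chi$. This quotient is at most $C(e^{-\beta\lambda/2}+e^{-\beta\lambda'/2})$ in modulus. By the first estimate, $\|\chi(H)-\chi(H')\|_\eps\le C\|\m_\eps-\m_\eps'\|$, and the second assertion follows.

(ii) By \eqref{rules} and Plancherel's theorem, $\|[b(p),\varphi]\|_\eps=O(\eps)$ for a test operator. So adjoints of test operators converge to the adjoint symbols. Taking adjoints is an isometry, and therefore it preserves strong and weak convergence.

Call a family $M_\eps$ with $\|M_\eps\|_{\rm op}\le C$ a multiplier with symbol $M$ if $K_\eps\to k$ implies $M_\eps K_\eps\to Mk$. It suffices to check this on test operators. By \eqref{rules}, both $\m_\eps\cdot\sigma$ and the bounded Lipschitz functions of $p$ are multipliers. Sums, products, and $\eps$-uniform operator norm limits of multipliers are multipliers. A Neumann series in $J\m_\eps\cdot\sigma R$ shows that $(H+J+1)^{-1}$ is a multiplier. By the Weierstrass theorem, so is every continuous function of $H$ that vanishes at $+\infty$. Multiplication on the right follows by taking adjoints, and weak convergence follows by duality.

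(iii) Let $b_N(p):=N(H_0+N)^{-1}$. Since $b_N\in L^2(\R^3)$, we have $\psi b_N(p)\to\psi b_N(v)$. As $p_k\chi(H)=p_kR\Theta$ is built from self-adjoint multipliers, $\psi b_N(p)p_k\chi(H)\to\psi b_N(v)v_k\chi(h)$. The operator
\[
(1-b_N(p))p_kR=H_0R\,p_k(H_0+N)^{-1}
\]
has norm $O(N^{-1/2})$ on $L^\infty$. As in (i), it follows that $\|\psi(1-b_N(p))p_k\chi(H)\|_\eps\le CN^{-1/2}$. Now let $N\to\infty$. The proof without $p_k$ is the same.
\end{proof}

Let $\Pi_N$ be the projection in $L^2(\Om)$ onto the frequencies $|q|>N$.

\begin{lemma}\label{lem:av}
Let $X_\eps,Y_{\eps,0},Y_{\eps,k},Y'_{\eps,k}$ be bounded families and let $\omega_\eps\in\R$. Assume that
\[
\eps\partial_tX_\eps+\frac i\eps[H_0,X_\eps]+i\omega_\eps X_\eps=Y_{\eps,0}+p_kY_{\eps,k}+Y'_{\eps,k}p_k .
\]
Then, for $\vartheta\in C_c^\infty(0,T)$ and $b\in C_c^\infty(\R^3)$, the average $\rho_\eps:=\vartheta\int bX_\eps^\sharp\,dv$ satisfies
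\[
\int_0^T\|\Pi_N\rho_\eps\|^2dt\le C(N^{-1}+\eps).
\]
\end{lemma}

\begin{proof}
The family $\vartheta X_\eps$ solves an equation of the same form. By \eqref{rules}, the symbol of $\frac i\eps[H_0,X]$ is $(v\cdot\nabla_x-\frac{i\eps}2\Delta_x)X^\sharp$. Let $\hat X(\tau,q,v)$ be the Fourier transform of $\vartheta X_\eps^\sharp$ in $(t,x)$, and set
\[
D:=\eps\tau+v\cdot q+\tfrac\eps2|q|^2+\omega_\eps,\qquad \delta:=1+\eps|q| .
\]
For $v$ in the support of $b$ we obtain $|D||\hat X|\le\delta\,\hat Y$, with a function $\hat Y$ that is bounded in $L^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\int b\hat X\,dv\Big|^2\le\int\frac{|b|^2\delta^2}{\delta^2+D^2}\,dv\int\big(|\hat X|^2+\hat Y^2\big)dv .
\]
Choose an axis with $|q_k|\ge|q|/\sqrt3$. Along this axis, $\delta^2/(\delta^2+D^2)$ is unimodal, so its lattice sum exceeds its integral by at most the mesh size. The first factor is therefore at most $C(\delta/|q|+\eps/\ell)\le C(|q|^{-1}+\eps)$. Summing over $|q|>N$ and integrating in $\tau$ concludes the proof.
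\end{proof}

\subsection{The excitations of the Fermi sea}
We can now show that the local equilibrium carries the entire spin current to order $\eps$.

\begin{lemma}\label{lem:exc}
Assume \eqref{bounds}. Let $\gamma_\eps$ solve \eqref{vN} with the field $\m_\eps$, in the sense of Definition~\ref{def1}{\rm(ii)}, and assume that $\sup_{t\le T}\cS_\eps(t)\le C$. Then
\[
\xi_\eps:=\eps^{-1}\big(\sqrt{\gamma_\eps}-F(H)\big)\wto0 .
\]
Moreover, $\s_\eps-\s_\eps^{\rm eq}\to0$ and $\eps^{-1}(\jj_\eps-\jj_\eps^{\rm eq})\to0$ in distributions on $(0,T)\times\R^3$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Entropy bounds).} Let $(\gamma_j,\phi_j)$ and $(\lambda_k,\psi_k)$ be complete orthonormal eigensystems of $\gamma_\eps(t)$ and $H$. Then $\eps^2\cS_\eps=\eps^3\sum_{j,k}|\langle\phi_j,\psi_k\rangle|^2r(\gamma_j,\lambda_k)$, where
\[
r(x,\lambda):=x(\lambda-\mu)+\beta^{-1}\big(x\log x+(1-x)\log(1-x)\big)-\Phi(\lambda).
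\]
The quantity $\beta r$ is the relative entropy of the Bernoulli laws with parameters $x$ and $f(\lambda)$. It dominates their squared Hellinger distance, so $\beta r\ge(\sqrt x-F(\lambda))^2$. Minimizing $r-\frac12x(\lambda-\mu)$ in $x$ also gives $r\ge\frac12x(\lambda-\mu)-\beta^{-1}e^{-\beta(\lambda-\mu)/2}$. Using the first bound for $\lambda\le1/\eps$ and the second for $\lambda>1/\eps$, we find
\[
(\lambda+J)\big(\sqrt x-F(\lambda)\big)^2\le C\eps^{-1}r(x,\lambda)+Ce^{-\beta/(4\eps)}e^{-\beta\lambda/4}.
\]
We have $H_0\le H+J$ and $\Tr_\eps e^{-\beta H/4}\le C\ell^3$. Summation and (H2) yield, uniformly in $t$,
\begin{equation}\label{xib}
\|\xi_\eps\|_\eps^2\le\beta\cS_\eps\le C,\qquad \eps^2\|p\,\xi_\eps\|_\eps^2\le C\eps+C\ell^3e^{-\beta/(4\eps)}\to0 .
\end{equation}

\textbf{Step 2 (Renormalization).} The operator $U^*\sqrt{\gamma_\eps}\,U$ does not depend on time, and $F(H)$ commutes with $H$. Hence
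\[
\eps\partial_t(U^*\xi_\eps U)=U^*Y_\eps U,\qquad Y_\eps:=-\partial_tF(H).
\]
By Lemma~\ref{lem:sym}(i) and (iii), the family $Y_\eps$ is bounded and $Y_\eps\wto y:=-\partial_tF(h)$. This limit is a scalar multiple of $\partial_tP^+$. Differentiating $P^2=P$ gives $P(\partial P)P=0$ for every projection $P$ and every derivative $\partial$. Therefore
\begin{equation}\label{ydiag}
\tr(P^\pm y)=0 .
\end{equation}

For $M\in\mathbb N$, choose a smooth function $\theta_M$ with $\theta_M(\lambda)=\lambda$ for $|\lambda|\le M$, with $0\le\theta_M'\le1$, and with $\theta_M'=0$ for $|\lambda|\ge2M$. Put $\zeta_\eps:=\theta_M(\xi_\eps)$. Then $\|\zeta_\eps\|_\eps\le C$ and $\|\zeta_\eps\|_{\rm op}\le2M$. We use the Daleckii--Krein formula in the Hilbert--Schmidt class \cite{BS}. It states that, in an eigenbasis of a self-adjoint $\Xi(t)$, the matrix of $\partial_t\theta_M(\Xi)$ is that of $\partial_t\Xi$ multiplied entrywise by the difference quotients of $\theta_M$ at the eigenvalues. It gives
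\[
\eps\partial_t(U^*\zeta_\eps U)=U^*Y_\eps^MU,
\]
where $\|Y_\eps^M\|_\eps\le\|Y_\eps\|_\eps$ and $\|Y_\eps-Y_\eps^M\|_\eps\le\|Y_\eps\|_\eps$. In addition, $(1-\Pi)(Y_\eps-Y_\eps^M)(1-\Pi)=0$, where $\Pi$ is the spectral projection of $\xi_\eps$ on $\{|\lambda|>M\}$.

By \eqref{xib}, $\Tr_\eps\Pi\le C/M^2$ and $\Tr_\eps|\xi_\eps-\zeta_\eps|\le C/M$. For any bounded operator $K$, we conclude that
\[
|\langle K,\xi_\eps-\zeta_\eps\rangle_\eps|+|\langle K,Y_\eps-Y^M_\eps\rangle_\eps|\le\frac CM\|K\|_{\rm op}\big(1+\|Y_\eps\|_\eps\big).
\]
Along a diagonal subsequence, $\xi_\eps\wto g$, $\zeta_\eps\wto g_M$, and $Y_\eps^M\wto y_M$ for every $M$. Applying the last estimate to test operators shows that
\begin{equation}\label{Mlim}
g_M\wto g\quad\text{and}\quad y_M\wto y\quad\text{in }\mathcal H\text{ as }M\to\infty .
\end{equation}

\textbf{Step 3 (The band equations).} Fix $M$ and $\chi\in C_c^\infty(\R,\R)$; constants may now depend on both. Let $B_\eps:=\chi(H)\zeta_\eps\chi(H)$. By Lemma~\ref{lem:sym}, $B_\eps\wto B:=\chi(h)g_M\chi(h)$ and
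\[
\eps\partial_tB_\eps+\frac i\eps[H,B_\eps]=\widetilde Y_\eps,\qquad
\widetilde Y_\eps:=\chi(H)Y_\eps^M\chi(H)+\eps\,\partial_t\chi(H)\,\zeta_\eps\chi(H)+\eps\,\chi(H)\zeta_\eps\,\partial_t\chi(H),
\]
with $\widetilde Y_\eps\wto\chi(h)y_M\chi(h)$. The bound on $\|\zeta_\eps\|_{\rm op}$ and Lemma~\ref{lem:sym}(i) give
\begin{equation}\label{WB}
\|WB_\eps\|_\eps+\|Wp_kB_\eps\|_\eps\le C\|W\| .
\end{equation}
This estimate is the purpose of the renormalization: it allows us to multiply by $\nabla\m_\eps$.

For $\nu,\nu'\in\{\pm1\}$ put $X^{\nu\nu'}_\eps:=P_\eps^\nu B_\eps P_\eps^{\nu'}$ and
\[
Z_\eps^\nu:=\frac i\eps[H,P_\eps^\nu]=\frac12\big(p_k\,(\partial_kP^\nu_\eps)+(\partial_kP^\nu_\eps)\,p_k\big).
\]
Since $\m_\eps\cdot\sigma P_\eps^\nu=\nu P_\eps^\nu$, the product rule gives
\begin{equation}\label{band}
\begin{split}
\eps\partial_tX_\eps^{\nu\nu'}+\frac i\eps[H_0,X_\eps^{\nu\nu'}]-\frac{iJ}\eps(\nu-\nu')X_\eps^{\nu\nu'}
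={}&P_\eps^\nu\widetilde Y_\eps P_\eps^{\nu'}+Z_\eps^\nu B_\eps P_\eps^{\nu'}+P_\eps^\nu B_\eps Z_\eps^{\nu'}\\
&+\eps\big((\partial_tP_\eps^\nu)B_\eps P_\eps^{\nu'}+P_\eps^\nu B_\eps(\partial_tP_\eps^{\nu'})\big).
\end{split}
\end{equation}
The computation is legitimate between plane waves, because $P_\eps^\nu\in H^1\cap L^\infty$ and $B_\eps$ maps $H^{-2}$ into $H^2$. By \eqref{bounds}, \eqref{WB} and its adjoint, equation \eqref{band} has the form required in Lemma~\ref{lem:av}, and its last term tends to zero strongly. Multiplying \eqref{band} by $\eps$ and passing to the limit in distributions gives
\begin{equation}\label{offdiag}
P^+BP^-=P^-BP^+=0 .
\end{equation}

\textbf{Step 4 (The commutator terms).} Take $\nu=\nu'$ and omit this index. We have $Z_\eps B_\eps P_\eps=\frac12\sum_k(p_kI_{\eps,k}+I'_{\eps,k})$, with the bounded families
\[
I_{\eps,k}:=(\partial_kP_\eps)B_\eps P_\eps,\qquad I'_{\eps,k}:=(\partial_kP_\eps)p_kB_\eps P_\eps\qquad\text{(no sum)}.
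\]
We claim that
\begin{equation}\label{claim}
I_{\eps,k}\wto(\partial_kP)BP,\qquad I'_{\eps,k}\wto v_k(\partial_kP)BP .
\end{equation}
Let $\rho_\eps:=\vartheta\int b\,(B_\eps P_\eps)^\sharp dv$, with $\vartheta$ and $b$ as in Lemma~\ref{lem:av}, and let $\varphi\in C_c^\infty(\R^3)$. By \eqref{rules} and $B_\eps P_\eps\wto BP$, it suffices to prove, for all such $\vartheta,b,\varphi$, that
\begin{equation}\label{two}
\iint\varphi\,\partial_k(P_\eps-P)\,\rho_\eps\,dx\,dt\to0,\qquad \int_0^T\|\eps\nabla\rho_\eps\|^2dt\to0 .
\end{equation}
Since $B_\eps P_\eps=X_\eps^{+\nu}+X_\eps^{-\nu}$, Lemma~\ref{lem:av} applies to $\rho_\eps$. The contribution of $\Pi_N\rho_\eps$ to the first integral is $O((N^{-1}+\eps)^{1/2})$. The contribution of $(1-\Pi_N)\rho_\eps$ tends to zero for fixed $N$, as one sees by integrating by parts and using $P_\eps\to P$ in $L^2_{\rm loc}$. This proves the first limit.

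The operator $|p|^2\chi(H)$ is uniformly bounded, so $|p|^2B_\eps P_\eps$ is a bounded family. Hence $\eps^2\Delta\rho_\eps$ is bounded in $L^2((0,T)\times\Om)$. In this space,
\[
\|\eps\nabla\rho_\eps\|\le\eps N\|\rho_\eps\|+\|\Pi_N\rho_\eps\|^{1/2}\|\eps^2\Delta\rho_\eps\|^{1/2}.
\]
Letting first $\eps\to0$ and then $N\to\infty$ proves the second limit in \eqref{two}, and with it \eqref{claim}.

By \eqref{offdiag}, $\tr((\partial_kP)BP)=\tr(P(\partial_kP)PB)=0$. So the matrix trace of the symbol of $Z_\eps B_\eps P_\eps$ tends to zero in distributions. The same holds for the adjoint $P_\eps B_\eps Z_\eps$, by Lemma~\ref{lem:sym}(ii) applied to $I_{\eps,k}$ and $I'_{\eps,k}$.

\textbf{Step 5 (Free transport).} We take the matrix trace of the symbols in \eqref{band}, with $\nu=\nu'$, and pass to the limit. Since $P^\nu\chi(h)=\chi(\frac12|v|^2-\nu J)P^\nu$ and $\chi$ is arbitrary, Step 4 and \eqref{offdiag} give
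\[
v\cdot\nabla_x\tr(P^\nu g_M)=\tr(P^\nu y_M),\qquad P^+g_MP^-=P^-g_MP^+=0 .
\]
Let $M\to\infty$, using \eqref{Mlim} and \eqref{ydiag}. We obtain $g=g_+P^++g_-P^-$, with scalar functions $g_\pm\in L^2((0,T)\times\R^6)$ that satisfy $v\cdot\nabla_xg_\pm=0$. The Fourier transform of $g_\pm$ in $x$ is supported in the null set $\{v\cdot q=0\}$. Hence $g=0$. Since the limit does not depend on the subsequence, $\xi_\eps\wto0$.

\textbf{Step 6 (Density and current).} We have $\gamma_\eps-f(H)=\eps(F(H)\xi_\eps+\xi_\eps F(H))+\eps^2\xi_\eps^2$. For a real vector test function $\psi(t,x)$, let $K:=(\psi\cdot\sigma)p_k-\frac{i\eps}2\partial_k\psi\cdot\sigma$, which is symmetric. Then
\[
\eps^{-1}\int\psi\cdot(\jj_{\eps,k}-\jj^{\rm eq}_{\eps,k})\,dx=2\operatorname{Re}\langle KF(H),\xi_\eps\rangle_\eps+\eps\langle\xi_\eps,K\xi_\eps\rangle_\eps .
\]
By Lemma~\ref{lem:sym}(iii), $KF(H)$ converges strongly. The time integral of the first term therefore tends to zero. The second term tends to zero uniformly by \eqref{xib}. With $K=\psi\cdot\sigma$, the same identity shows that $\s_\eps-\s_\eps^{\rm eq}=O(\eps)$ in distributions.
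\end{proof}

\section{From the $s$--$d$ system to LLG: Proof of Theorem \ref{thm1}}\label{sec:pf1}

The proof has four steps.

\medskip\noindent\textbf{Step 1 (Existence).} Fix $\eps$. We discretize $\m$ by finite differences, as in \cite{SSB}. Take a cubic grid of mesh $\eta$ in $\Om$, identify grid functions with step functions, and let $\nabla_\eta$ be the forward difference gradient. By averaging over translations of the grid, we can choose it so that the restrictions $\m_\eta^*$ of $\m^*$ satisfy $\m_\eta^*\to\m^*$ and $\nabla_\eta\m_\eta^*\to\nabla\m^*$ in $L^2$ as $\eta\to0$.

We couple \eqref{vN} to the discrete version of \eqref{LLGm}, in which $\nabla$ and $\Delta$ are replaced by differences and $\s$ by its cell averages. The matrix $S+\alpha\,\m\times(\cdot)$ is invertible. We thus have a semilinear equation with a locally Lipschitz nonlinearity, posed in the product of a finite-dimensional space with the trace class. It preserves $|\m_\eta|=1$ and the spectrum of $\gamma_\eta$, so its mild solution is global.

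The potential is $C^1$ in time in operator norm. Hence the kinetic energy stays finite and $\frac d{dt}\Tr H\gamma_\eta=\Tr(\partial_tH)\gamma_\eta$. The entropy is constant, and $\partial_t\m_\eta$ is orthogonal to the bracket in \eqref{LLGm}. Consequently, \eqref{en} holds with equality when $\nabla$ is replaced by $\nabla_\eta$. Together with \eqref{convex}, this bounds $\nabla_\eta\m_\eta$ in $L^\infty(0,T;L^2)$, $\partial_t\m_\eta$ in $L^2(0,T;L^2)$, and $\Tr H_0\gamma_\eta$ in $L^\infty(0,T)$.

Along a subsequence, $\m_\eta\to\m$ in $C([0,T];L^2)$ for every $T$. The Dyson series shows that the propagators converge strongly. So $\gamma_\eta(t)\to\gamma(t)$ in trace norm, and the spin densities converge in $L^1$. The identity $\m_\eta\times\Delta_\eta\m_\eta=\operatorname{div}_\eta(\m_\eta\times\nabla_\eta\m_\eta)$ allows us to pass to the limit in \eqref{LLGm}. Inequality \eqref{en} follows from \eqref{convex}, the lower semicontinuity of the kinetic energy, and Fatou's lemma.

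\medskip\noindent\textbf{Step 2 (Uniform estimates).} Let $(\m_\eps,\gamma_\eps)$ be as in the second part of the theorem. By \eqref{split} and Lemma~\ref{lem:eq}(i),
\begin{equation}\label{coerc}
\cE_\eps\ge\frac a2\|\nabla\m_\eps\|^2+\cS_\eps-\delta_\eps .
\end{equation}
We insert this in \eqref{en} and use \eqref{convex}. For every $T$ and all small $\eps$, we get
\[
\sup_{t\le T}\big(\|\nabla\m_\eps(t)\|^2+\cS_\eps(t)\big)+\int_0^T\|\partial_t\m_\eps\|^2dt\le C_T .
\]
By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence satisfies \eqref{bounds} for every $T$. The limit $\m$ is $\Sp$-valued and $\m(0)=\m^*$. The derivatives of $\m_\eps$, extended by zero outside $\Om$, converge weakly to those of $\m$ in $L^2((0,T)\times\R^3)$.

\medskip\noindent\textbf{Step 3 (The limit equation).} The occupied orbitals $U(t)\phi_j$ lie in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^{-1})$, and the sum of their kinetic energies, weighted by the occupation numbers, is bounded. We may therefore test \eqref{vN} with $\psi\cdot\sigma$. Since $i[-\m\cdot\sigma,\psi\cdot\sigma]=2(\m\times\psi)\cdot\sigma$, we obtain the spin balance
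\begin{equation}\label{balance}
\eps^{-2}J\,\m_\eps\times\s_\eps=-\tfrac12\partial_t\s_\eps-\tfrac12\partial_k\big(\eps^{-1}\jj_{\eps,k}\big).
\end{equation}
Lemma~\ref{lem:eq}(iii), dominated convergence in time, and Lemma~\ref{lem:exc} give
\[
\s_\eps\to\varrho\m,\qquad \eps^{-1}\jj_{\eps,k}\to-2\Ael\,\m\times\partial_k\m .
\]
Thus the right-hand side of \eqref{balance} tends to $-\frac\varrho2\partial_t\m+\Ael\,\m\times\Delta\m$. In the original frame, these are the limits \eqref{sj} and \eqref{torque}. Every other term of \eqref{LLGm}, in weak form, is the product of a bounded, strongly convergent factor and a weakly convergent one. Hence $\m$ solves \eqref{limitm}.

\medskip\noindent\textbf{Step 4 (The energy inequality).} Let $t_\eps\to t$. Then $\m_\eps(t_\eps)\to\m(t)$ in $L^2_{\rm loc}$, and Lemma~\ref{lem:eq}(ii) gives
\begin{equation}\label{lower}
\cE_\eps(t_\eps)\ge\cE(t)+\frac a2\big(\|\nabla\m_\eps(t_\eps)\|^2-\|\nabla\m(t)\|^2\big)+\cS_\eps(t_\eps)-o(1).
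\end{equation}
We split the integrand in \eqref{en} as
\[
\Lambda\Big(\cE_\eps-\frac a2\|\nabla\m_\eps\|^2\Big)+\Big(\frac{\Lambda a}2\|\nabla\m_\eps\|^2+\cD[\m_\eps]\Big).
\]
The first part is at least $-\Lambda\delta_\eps$ by \eqref{coerc}, and we treat it with \eqref{lower} and Fatou's lemma. The second part is nonnegative, and its integral is lower semicontinuous by \eqref{convex}. Therefore
\begin{equation}\label{upper}
e^{-\Lambda t}\limsup_{\eps\to0}\cE_\eps(t_\eps)+\int_0^te^{-\Lambda\tau}\big(\Lambda\cE+\cD[\m]\big)\,d\tau\le E_0 .
\end{equation}
By \eqref{lower} and weak lower semicontinuity of the norm, $\liminf\cE_\eps(t_\eps)\ge\cE(t)$. This proves \eqref{en0} and completes the proof of Theorem~\ref{thm1}. \qed

\section{Weak-strong uniqueness and strong convergence (proof of Theorem \ref{thm2})}\label{sec:pf2}

\subsection{Weak-strong uniqueness}
The next lemma follows the relative energy arguments of \cite{DS,DIP,DJPS}. We include the proof because our domain is unbounded and our energy inequality is weighted.

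\begin{lemma}\label{lem:ws}
Let $\mb$ be as in Theorem~\ref{thm2}. Let $\m$ be a weak solution of the limit equation with $\m(0)=\mb(0)$ and energy bound $E_0=\frac12\Aeff\|\nabla\mb(0)\|^2$. Then $\m=\mb$ on $[0,T]$.
\end{lemma}

\begin{proof}
We work with \eqref{limitm}; the change of frame preserves the regularity of $\mb$. The difference $\dd:=\m-\mb$ belongs to $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$, because $\dd(0)=0$. Since $\nabla\mb$ is bounded,
\begin{equation}\label{lip}
\|\bpi[\m]-\bpi[\mb]\|\le C\|\dd\|_{H^1}.
\end{equation}
Put $\cK:=\Aeff\Delta\m-\alpha\partial_t\m+\bpi[\m]\in L^2(0,T;H^{-1})$. The corresponding field $\bar\cK$ of $\mb$ lies in $C([0,T];H^3)$, and $H^3\subset W^{1,\infty}$. Define
\[
\mathsf E(t):=e^{\Lambda t}\Big(E_0-\int_0^te^{-\Lambda\tau}(\Lambda\cE+\cD[\m])\,d\tau\Big).
\]
Then $\mathsf E\ge\cE$ by \eqref{en0}, and $\mathsf E'=-\cD[\m]+\Lambda(\mathsf E-\cE)$. The relative energy
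\[
\mathcal R:=\mathsf E-\cE+\frac{\Aeff}2\|\nabla\dd\|^2=\mathsf E+\Aeff\langle\m-\e,\Delta\mb\rangle+\frac{\Aeff}2\|\nabla\mb\|^2
\]
is nonnegative and absolutely continuous, and $\mathcal R(0)=0$. The smooth solution satisfies $\frac d{dt}\frac12\Aeff\|\nabla\mb\|^2=-\cD[\mb]$. We differentiate $\mathcal R$ and express the two Laplacians through $\cK$ and $\bar\cK$:
\[
\mathcal R'=-\alpha\|\partial_t\dd\|^2+\langle\bpi[\m]-\bpi[\mb],\partial_t\dd\rangle+\langle\partial_t\m,\bar\cK\rangle+\langle\cK,\partial_t\mb\rangle+\Lambda(\mathsf E-\cE).
\]
Testing the equation for $\m$ with $\bar\cK$ gives $\Seff\langle\partial_t\m,\bar\cK\rangle=\langle\cK,\bar\cK\times\m\rangle$. Moreover, $\Seff\,\partial_t\mb=-\bar\cK\times\mb$. Hence
\begin{align*}
\Seff\big(\langle\partial_t\m,\bar\cK\rangle+\langle\cK,\partial_t\mb\rangle\big)&=\langle\cK-\bar\cK,\bar\cK\times\dd\rangle\\
&=-\Aeff\langle\partial_k\dd,\partial_k\bar\cK\times\dd\rangle+\langle\bpi[\m]-\bpi[\mb]-\alpha\partial_t\dd,\bar\cK\times\dd\rangle .
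\end{align*}
By \eqref{lip} and Young's inequality,
\[
\mathcal R'\le-\frac\alpha2\|\partial_t\dd\|^2+C\big(\mathcal R+\|\dd\|^2\big),\qquad \frac d{dt}\|\dd\|^2\le\frac\alpha2\|\partial_t\dd\|^2+C\|\dd\|^2 .
\]
Gronwall's lemma applied to $\mathcal R+\|\dd\|^2$ shows that $\dd=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Theorem~\ref{thm1} and Lemma~\ref{lem:ws}, every subsequential limit coincides with $\mb$ on $[0,T]$. So the whole family converges in $C([0,T];L^2_{\rm loc})$.

Take any sequence $\eps\to0$ and any times $t_\eps\in[0,T]$. After passing to a subsequence, $t_\eps\to t$ and \eqref{lower}--\eqref{upper} hold. The smooth solution satisfies \eqref{en0} with equality, so \eqref{upper} reduces to $\limsup\cE_\eps(t_\eps)\le\cE(t)$. Since $a>0$, inequality \eqref{lower} now forces
\[
\cS_\eps(t_\eps)\to0,\qquad \|\nabla\m_\eps(t_\eps)\|\to\|\nabla\mb(t)\| .
\]
These two limits are unaffected by the return to the original frame. There, $\nabla\m_\eps(t_\eps)$, extended by zero outside $\Om$, converges weakly to $\nabla\mb(t)$. As the norms converge, the convergence is strong. Finally, $\nabla\mb$ is continuous in time with values in $L^2$, and the times $t_\eps$ were arbitrary. The convergence is therefore uniform on $[0,T]$. \qed

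\end{document}
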